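# The Price of Stability in Collaborative Normal Mean Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

In collaborative normal mean estimation, $m$ strategic agents pay for samples from $\mathcal N(\mu,\sigma^2)$, may fabricate what they submit, and choose their own estimators. Chen, Zhu and Kandasamy gave a Nash incentive compatible and individually rational mechanism whose social penalty is within a factor $2$ of the global minimum. In the same model, we lower this factor to less than $1+1/\max\{8,\,4+2\ln m\}$ for every $m\ge2$. The mechanism gives each agent the mean of the others' data, shifted by a public amount in a secret direction, so that she needs her own samples to undo the shift. We then prove that, when each agent's share of the optimal sample is much larger than $\ln m$, every equilibrium of every mechanism loses a factor $1+\Omega(1/\ln m)$. The best possible factor is therefore $1+\Theta(1/\ln m)$. We also determine the coefficient of $1/\ln m$ in two cases. It is $1/2$ when the agents' estimates are unbiased, and $1/4$ when the agents collect comparable amounts of data.

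## 1 Introduction

Data is expensive to collect and free to copy, so organizations that want to learn the same quantity have much to gain by sharing it. Each of them also gains by letting the others do the collecting. Requiring a minimum contribution does not help if contributions can be made up.

Chen, Zhu and Kandasamy [1] formalized this problem for normal mean estimation. They asked for a mechanism without payments that is *Nash incentive compatible* (NIC), *individually rational* (IR) and *efficient*. Their mechanism compares each agent's submission with the others' data and adds noise to her allocation according to the discrepancy. Honest agents suffer from this noise too, and the social penalty approaches twice the global minimum as $m$ grows. They obtained a factor close to $1$ only by forbidding fabrication or by forcing agents to accept the mechanism's estimate. We show that neither restriction is needed, and we determine how fast the loss can vanish.

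**Contributions:** *(i)* In §3, we give an NIC and IR mechanism whose penalty ratio is below $9/8$ for all $m$ and tends to $1$ at rate $1/\ln m$. *(ii)* In the same section, we show that no mechanism has a better rate. *(iii)* In §4, we find the optimal leading constant for two classes of equilibria.

### 1.1 Summary of main results

*Formalism:* We use the model of [1]. An agent chooses how much to collect, what to submit, and how to estimate $\mu$. Her penalty is her maximum risk plus her sampling cost.

*Mechanism and theoretical result:* In our mechanism HS (Hidden Sign), agent $i$ receives the others' mean plus or minus $\beta$, according to a secret coin toss. She uses her own data to guess the coin. A wrong guess is costly, and its probability falls exponentially with her sample size. Hence her last sample is valuable even though her expected loss is small.

***Theorems 1 and 2 (informal):*** *HS is NIC and IR, and its social penalty is at most $1+1/(2\ln m)$ times the global minimum. When sample sizes are large, no equilibrium of any mechanism improves on the order $1/\ln m$.*

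*Proof techniques:* For HS, we compute the agent's minimax risk from the error of estimating a random sign in Gaussian noise. The lower bound is harder, since it must cover untruthful and asymmetric equilibria, and mechanisms that treat different values of $\mu$ differently. We study an agent who collects slightly less, fabricates the rest, and clips her estimate to an interval around her own mean. A mechanism can use biased estimates to hide large punishments near some values of $\mu$, so she must also adjust her bias. We construct this adjustment explicitly.

### 1.2 Related Work

The closest work is [1]. To our knowledge, its factor $2$ was the best guarantee for this model, and no nontrivial lower bound was known. Clinton et al. [2] allow unequal costs and several distributions. They obtain an $O(\sqrt m)$ approximation in general and $O(1)$ in favorable cases, and they rule out useful dominant-strategy mechanisms. Their $\Omega(\sqrt m)$ lower bound is a worst case over costs and does not apply to the present model. Truthful reporting beyond the Gaussian case is studied in [3]. Other work on free-riding assumes that submitted data is genuine [4, 5] or uses payments [6, 7].

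Several ideas used here have earlier sources. From [1] we take the use of corrupted allocations, and the method of proving NIC through a limit of Gaussian priors followed by convexity. Mirrlees [8] observed that rare, severe punishments give cheap incentives under Gaussian noise. In our setting their severity is limited, because an agent can fall back on her own data. Messages that are useful only with side information appear in source coding [9] and in the economics of complementary signals [10]. The error function for a random sign is standard [11]. Our lower bound uses the differential inequality of Hodges and Lehmann [12]. The mechanism of §4.2 exploits the trade-off between maximum risk and risk at a point, studied by Bickel [13].

## 2 Problem Setup

There are $m\ge2$ agents. Each can draw i.i.d. samples from $\mathcal N(\mu,\sigma^2)$ at cost $c$ per sample. The mean $\mu\in\mathbb R$ is unknown, while $\sigma,c,m$ are public. As in [1], we take $n^\star=\sigma/\sqrt{cm}$ to be a positive integer. All maps are measurable.

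**Mechanism:** A mechanism $M$ is a published, possibly randomized, map from the submitted datasets $Y_1,\dots,Y_m$ to allocations $A_1,\dots,A_m$. The designer chooses the allocation space.

**Agents' strategy space:** A strategy is a deterministic triple $s_i=(n_i,f_i,h_i)$. The agent collects a dataset $X_i$ of $n_i\ge0$ points, submits a dataset $Y_i=f_i(X_i)$ of any size, and estimates $\mu$ by $h_i(X_i,Y_i,A_i)$. We write $\mathbf I$ for the identity submission function and $\bar X$ for the mean of a dataset $X$.

**Agent penalty:** At a profile $s$, agent $i$ has penalty
$$p_i(M,s)=\sup_{\mu\in\mathbb R}\mathbb E_\mu\big[(h_i(X_i,Y_i,A_i)-\mu)^2\big]+cn_i .$$

**Baselines:** The sample mean is minimax [15]. Hence an agent working alone has penalty at least $2\sigma\sqrt c$. For the same reason, the minimum of $\sum_ip_i$ over all mechanisms and profiles is $\min_N(m\sigma^2/N+cN)=2\sigma\sqrt{cm}$. It is attained by pooling $n^\star$ samples from each agent.

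**Desiderata:** A mechanism with a recommended profile $s^\star$ is judged on three properties.

1. *NIC:* $s^\star$ is a Nash equilibrium.
2. *IR:* $p_i(M,s^\star)\le2\sigma\sqrt c$ for all $i$.
3. *Efficiency:* the penalty ratio $\mathrm{PR}(M,s^\star)=\sum_ip_i(M,s^\star)/(2\sigma\sqrt{cm})$ is small.

Throughout, $a=m-1$ and $L=\ln m$. The variable $Z$ is standard normal, and $\phi_\tau$ is the $\mathcal N(0,\tau)$ density.

## 3 Method and Results

> **Algorithm 1: $M_{\rm HS}$**
>
> 1. The designer publishes $\beta$ from (2) and the procedure below.
> 2. Each agent $i$ collects $X_i$ and submits $Y_i=f_i(X_i)$.
> 3. For each $i$, the mechanism computes the mean $W_i$ of all points submitted by the other agents ($0$ if there are none).
> 4. It privately draws a uniform sign $\xi_i\in\{-1,1\}$ and returns $A_i=W_i+\xi_i\beta$.
> 5. Each agent $i$ computes $h_i(X_i,Y_i,A_i)$.

To define $\beta$, let
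$$\chi(x)=e^{-x/2}\,\mathbb E\operatorname{sech}(\sqrt xZ),\qquad F(x)=2x\chi(x)-ax^2\chi'(x).\tag{1}$$
Here $\chi(x)$ is the minimum mean squared error for a uniform sign $\xi$ given $\sqrt x\,\xi+Z$ (Lemma 7). Set
$$\gamma=\max\{x>0:F(x)=1\},\qquad \beta=\sigma\sqrt{\frac{m\gamma}{an^\star}} .\tag{2}$$

*Recommended strategies:* Each agent uses $s_i^\star=(n^\star,\mathbf I,h^\star)$, where
$$h^\star(X_i,Y_i,A_i)=\frac1m\bar X_i+\frac am\Big(A_i-\beta\tanh\frac{\gamma(A_i-\bar X_i)}{\beta}\Big).\tag{3}$$
This is the pooled mean after she subtracts her best estimate of the shift.

*Design choices:* If the agent collects $tn^\star$ samples, her loss from not knowing the sign decays roughly like $e^{-\gamma t/2}$. Its slope is therefore about $\gamma/2$ times its size. Incentives depend on the slope, whereas efficiency depends on the size. The equation $F(\gamma)=1$ matches the total marginal benefit of data to its marginal cost at $t=1$, and its largest root is about $2\ln m$.

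**Theorem 1.** *Let $m\ge2$. (i) The profile $s^\star$ is a Nash equilibrium of $M_{\rm HS}$, and its estimates are unbiased. (ii) $M_{\rm HS}$ is IR at $s^\star$. (iii) The penalty ratio satisfies*
$$\mathrm{PR}(M_{\rm HS},s^\star)=1+\frac{a\gamma\chi(\gamma)}2<1+\frac1{\max\{8,\;4+2\ln m\}} .$$

The ratio of the mechanism in [1] is $(m+1)/(2\sqrt m)$ for $m\le4$. It exceeds $3/2$ for $m\ge5$ and tends to $2$. Theorem 1 is thus a strict improvement for every $m\ge3$.

In $M_{\rm HS}$, an agent's submission does not affect her own allocation, so misreporting neither helps nor hurts her. This is all that NIC requires. For $m\ge5$, a designer who also wants to penalize discrepancies can run the mechanism of [1] with a small probability $q$, announcing the choice after the submissions. The two NIC proofs use the same priors and sample size, and both recommended estimators have constant risk. Averaging them shows that the mixture is NIC, and its ratio is larger by at most $q$.

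For the lower bound, an *equilibrium sequence* is a sequence of instances with $m\to\infty$ and $n^\star/\ln m\to\infty$, each with an arbitrary mechanism $M$ and a Nash equilibrium $s$. The equilibria need not be truthful, symmetric or IR.

**Theorem 2.** *There is an absolute constant $c_0>0$ such that every equilibrium sequence satisfies*
$$\liminf\,(\mathrm{PR}(M,s)-1)\ln m\ge c_0 .$$

Some condition on $n^\star$ is necessary. If $n^\star=1$, the only way to collect less is to collect nothing, and Algorithm 1 with a very large shift has ratio arbitrarily close to $1$.

### 3.1 Proof sketch of Theorems 1 and 2

Complete proofs are in Appendices A and B.

**1. $s^\star$ is a Nash equilibrium.** Under a Gaussian prior, the Bayes risk is the risk with a known sign plus a multiple of $\chi$. As the prior flattens, we obtain a lower bound on the penalty that is convex in $n_i$. By (2) it is minimized at $n^\star$, where (3) attains it.

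**2. Efficiency and IR.** The inequality $-\chi'\ge\chi/2$ turns $F(\gamma)=1$ into $\mathrm{PR}\le1+1/(\gamma+4/a)$. Lower bounds on $\gamma$ then give both claims.

**3. The lower bound.** Clipping protects an agent on the event that her sample mean is off by more than about $\sqrt{2\ln m}$ standard deviations. Outside that event, dropping a fraction $(\ln K)/\ln m$ of her samples multiplies probabilities by at most about $K$. If her excess risk is small, then after she adjusts her bias it grows by a factor of at most about $K^2$. In equilibrium this growth must outweigh her savings, so the excess risk cannot be too small.

## 4 Special Cases: Restricting the Equilibria

### 4.1 Agents' estimates are unbiased

Among equilibria with unbiased estimates, $M_{\rm HS}$ has the optimal constant.

**Theorem 3.** *Suppose that, along an equilibrium sequence, each agent's equilibrium estimate has expectation $\mu$ for all $\mu$. Then $\liminf\,(\mathrm{PR}-1)\ln m\ge1/2$.*

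### 4.2 Agents collect comparable amounts of data

If bias is allowed, the loss can be halved. An estimator whose maximum risk exceeds the minimax risk by a fraction $\epsilon$ can save a fraction of order $\sqrt\epsilon$ near a chosen point. A punishment confined to a short interval therefore enters the maximum risk through its *square*. This doubles its relative sensitivity to the sample size.

*Mechanism:* The mechanism $M_{\rm MW}$ (Merged Windows) fixes two short intervals $J_-$ and $J_+$ of equal length, far apart. It returns the others' mean unchanged unless that mean lies in $J_-$, in which case it returns the corresponding point of $J_+$. Appendix C gives the parameters.

**Theorem 4.** *(i) Every equilibrium sequence with $\max_in_i=o(n^\star\ln m)$ satisfies $\liminf\,(\mathrm{PR}-1)\ln m\ge1/4$.*

*(ii) Fix $\lambda>0$, and let $m\to\infty$ with $n^\star/\ln m\to\infty$. For large $m$, $M_{\rm MW}$ has a symmetric, truthful, IR Nash equilibrium with $n_i=(1+o(1))n^\star$ and*
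$$\mathrm{PR}\le1+\frac{1+\lambda+o(1)}{4\ln m}.$$

In particular, the optimal ratio over all mechanisms and symmetric equilibria is $1+(1+o(1))/(4\ln m)$ in this regime.

## 5 Conclusion

Agents who can fabricate data and choose their own estimators can still be led to a nearly efficient equilibrium. It suffices to give them information that they need their own data to interpret. The relative loss is of order $1/\ln m$, and with large samples this order is unavoidable.

**Future directions:** We have not determined the leading constant when estimates may be biased and some agents collect on the order of $n^\star\ln m$ samples or more. Our results place it between $c_0$ and $1/4$. It would also be useful to extend hidden shifts to the unequal costs of [2].

## A Proof of Theorem 1

### A.1 Existence and size of $\gamma$

By Lemma 7, $F$ is continuous, tends to $0$ at infinity, and satisfies
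$$F(x)\ge F_a(x):=e^{-x/2}\Big(\frac{2x}{\sqrt{1+x}}+\frac{ax^2}{\sqrt{1+3x}}\Big).$$
So $\gamma$ exists and exceeds $x$ whenever $F_a(x)>1$. Direct evaluation gives
$$F_1(4)>1.08,\qquad F_2(6)>1.04,\qquad F_3(7)>1.09,\qquad F_4(8)>1.03 .$$
Since $F_a$ increases with $a$, we get $\gamma+4/a>8$ for all $a\ge1$.

If $m\le7$, then $4+2L<8$. If $m\ge8$, then $x=4+2L>8$, and
$$F_a(x)\ge\frac a{e^2m}\cdot\frac{x^2}{\sqrt{1+3x}}\ge\frac7{8e^2}\cdot\frac{64}5>1 .$$
In all cases,
$$\gamma+4/a>\max\{8,\,4+2L\}.\tag{4}$$

### A.2 Algorithm 1 is Nash incentive compatible

Divide all data by $\sigma/\sqrt{n^\star}$ and all penalties by $\sigma^2/n^\star$. Fix an agent, drop her index, and let the others follow $s^\star$. Then $W\sim\mathcal N(\mu,1/a)$ and $\beta^2=m\gamma/a$. If she collects $tn^\star$ points, her data has total precision $t$ and costs $t/m$. Since $A$ does not depend on her submission, her estimate is a function of $(X,A)$. For $t\ge0$, define
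$$R(t)=\frac1{a+t}+\frac{am\gamma}{(a+t)^2}\,\chi\Big(\frac{m\gamma t}{a+t}\Big).$$

**Step 1: Every estimator has maximum risk at least $R(t)$.** Take the prior $\mu\sim\mathcal N(0,\ell^2)$ and put $u=t+\ell^{-2}$. Given $X$, the posterior is $\mathcal N(\mu_0,1/u)$ for some $\mu_0=\mu_0(X)$. Given $(X,A,\xi)$, it is normal with variance $1/(a+u)$ and mean
$$\mu_0+\frac a{a+u}(A-\mu_0-\xi\beta).$$
Given $X$, the variable $A-\mu_0$ is $\xi\beta$ plus independent centered normal noise of variance $1/a+1/u$. Hence $\mathbb E\operatorname{Var}(\xi\mid X,A)=\chi(m\gamma u/(a+u))$. By the law of total variance, the Bayes risk $\mathbb E\operatorname{Var}(\mu\mid X,A)$ equals $R(u)$. The maximum risk is at least the Bayes risk, and we let $\ell\to\infty$. This includes the case $t=0$.

**Step 2: The estimator (3) has risk $R(1)$.** Let $t=1$. The pooled mean $G=(\bar X+aW)/m$ is independent of $(W-\bar X,\xi)$. Also $\gamma(A-\bar X)/\beta=\gamma\xi+\sqrt\gamma Z$, where $Z=\sqrt{a/m}\,(W-\bar X)$. Thus
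$$h^\star-\mu=(G-\mu)+\frac{a\beta}m\big(\xi-\tanh(\gamma\xi+\sqrt\gamma Z)\big).$$
The two terms are independent and symmetric about $0$. So $h^\star$ is unbiased, and its risk is $1/m+a\gamma\chi(\gamma)/m=R(1)$ for every $\mu$.

**Step 3: $R(t)+t/m$ is minimized at $t=1$.** The function $\chi$ is convex and decreasing, and $t/(a+t)$ is concave and increasing. So $\chi(m\gamma t/(a+t))$ is convex and decreasing. A product of nonnegative convex decreasing functions is convex, so $R$ is convex. Differentiating,
$$R'(1)=-\frac{1+aF(\gamma)}{m^2}=-\frac1m .$$
Every strategy therefore has penalty at least $R(t)+t/m\ge R(1)+1/m$, which is the penalty of $s_i^\star$.

### A.3 Algorithm 1 is approximately efficient and individually rational

In these units the global minimum is $2/m$ per agent, so $\mathrm{PR}=1+a\gamma\chi(\gamma)/2$. Since $-\chi'\ge\chi/2$, we have $1=F(\gamma)\ge\gamma\chi(\gamma)(2+a\gamma/2)$. Hence $\mathrm{PR}-1\le1/(\gamma+4/a)$, and (4) proves (iii).

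In the original units, each penalty is less than $\frac98\cdot2\sigma\sqrt{c/m}$. This is less than $2\sigma\sqrt c$ because $9/8<\sqrt2$, which proves (ii). ∎

## B Proofs of Theorems 2, 3 and 4(i)

By passing to a subsequence, we may assume $\mathrm{PR}\to1$. In particular, $N=\sum_in_i>0$. Divide all data by $\sigma/\sqrt N$. The mean of all *collected* points is then $G\sim\mathcal N(\theta,1)$, where $\theta$ is the rescaled $\mu$.

Let $H_i$ be agent $i$'s rescaled equilibrium estimate, and let $1+\epsilon_i$ be its maximum risk. Since $G$ is minimax, $\epsilon_i\ge0$. Put $t_i=n_i/n^\star$, and write $\bar t,\bar\epsilon$ for averages over agents. Then
$$\mathrm{PR}=\frac12\Big(\frac{1+\bar\epsilon}{\bar t}+\bar t\Big)\ge\sqrt{1+\bar\epsilon}.\tag{5}$$
In particular, $\bar t\to1$ and $\bar\epsilon\to0$.

Fix $\eta\in(0,1)$ and $K\in(1,2]$. Fix an agent with $t_i\ge\eta$ and drop her index. All $o(\cdot)$ terms below are uniform over such agents. Expectations refer to equilibrium play at parameter $\theta$, and $U=G-\theta$. For $\psi:\mathbb R\to\mathbb R$, define
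$$\Gamma(\psi)=\sup_\theta\Big\{\mathbb E(\psi(H)-\theta)^2+(K-1)\operatorname{Var}(\psi(H)-G)\Big\},\qquad d(\psi)=\sup_\theta\|\psi(H)-G\|_2 .$$

The proofs rest on two lemmas, proved in §B.2 and §B.3.

**Lemma 5 (Under-collection).** *There is an absolute constant $C$ such that, uniformly over $\psi$ with $d(\psi)<\infty$,*
$$(1-o(1))\frac{t\ln K}L\le\Gamma(\psi)-1-\epsilon+\frac CL\big(d(\psi)+d(\psi)^2\big).$$

**Lemma 6 (Bias adjustment).** *There are $\epsilon_0\in(0,1)$ and $C$, depending only on $K$ and $\eta$, with the following property. If $\epsilon\le\epsilon_0$, then some $\psi$ satisfies $\Gamma(\psi)\le1+(K^2+\eta)\epsilon$ and $d(\psi)\le C\epsilon^{1/4}$.*

We also need one identity. Let $D=H-G$, $b(\theta)=\mathbb ED$ and $V(\theta)=\mathbb ED^2$. By sufficiency, the law of $D$ given $G$ does not depend on $\theta$. Hence $b$ is smooth, with $b'=\mathbb E[UD]$. Expanding the risk $\mathbb E(U+D)^2$ gives
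$$2b'(\theta)+V(\theta)\le\epsilon\quad\text{for all }\theta.\tag{6}$$

### B.1 Deducing the theorems

Suppose that, for some constant $\alpha>0$, all agents with $t\ge\eta$ satisfy $\epsilon\ge(\alpha-o(1))t/L$. The remaining agents contribute at most $\eta$ to $\bar t$. Averaging and using (5) gives
$$\liminf\,(\mathrm{PR}-1)L\ge\alpha(1-\eta)/2.\tag{7}$$

*Small $\epsilon$.* If $\epsilon\le\epsilon_0$, apply Lemma 5 with the $\psi$ of Lemma 6. Splitting at $\epsilon=L^{-1/2}$ shows that $\epsilon^{1/4}/L\le L^{-9/8}+\epsilon L^{-5/8}$. Therefore
$$\epsilon\ge(1-o(1))\frac{\ln K}{K^2-1+\eta}\cdot\frac tL.\tag{8}$$

*Large $\epsilon$.* If $\epsilon>\epsilon_0$, take $\psi=\mathrm{id}$. Then $d\le2\sqrt{1+\epsilon}$ and $\Gamma-1-\epsilon\le4(1+\epsilon)$. Since $1+\epsilon\le\epsilon(1+\epsilon_0)/\epsilon_0$, Lemma 5 gives
$$\epsilon\ge(1-o(1))\frac{\epsilon_0\ln K}{4(1+\epsilon_0)}\cdot\frac tL.\tag{9}$$

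**Theorem 2** follows from (7)–(9) with $K=2$ and $\eta=1/2$.

For **Theorem 4(i)**, we have $t=o(L)$ uniformly. So for large $m$, (8) also holds when $\epsilon>\epsilon_0$. Apply (7), let $\eta\downarrow0$, and then let $K\downarrow1$. The bound tends to $1/4$.

For **Theorem 3**, we have $b\equiv0$, so (6) gives $V\le\epsilon$. With $\psi=\mathrm{id}$, we get $\Gamma\le1+K\epsilon$ and $d\le\sqrt\epsilon$. Since $\sqrt\epsilon/L\le L^{-3/2}+\epsilon L^{-1/2}$, Lemma 5 gives (7) with $\alpha=\ln K/(K-1)$. The same limits give $1/2$. ∎

### B.2 Proof of Lemma 5

Here $C$ denotes absolute constants. Set
$$T^2=2L+6\ln L,\qquad\delta=\frac1n\Big\lfloor\frac{2n\ln K}{T^2}\Big\rfloor,\qquad\rho=\frac nN=\frac t{m\bar t}.$$
Since $n\ge\eta n^\star$ and $n^\star/L\to\infty$, we have $\delta=(1-o(1))\ln K/L$. For large $m$, $\delta\le1/8$ and $(1-\delta)n\ge2$.

**Step 1: The deviation.** The agent collects $(1-\delta)n$ points, with mean $\bar X$. This saves $\delta t\bar t$ in the present units.

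The difference of her first two points is independent of $\bar X$ and has an atomless law that does not depend on $\theta$. Some measurable function of this difference therefore has the law of the residual vector of a genuine sample of size $n$. She adds $\bar X$ to each coordinate of that vector and runs her equilibrium submission rule and estimator on the resulting dataset. This produces a value $H$. Her estimate is the point of $[\bar X-T/\sqrt\rho,\ \bar X+T/\sqrt\rho]$ nearest to $\psi(H)$.

**Step 2: Change of measure.** Let $Z=\sqrt\rho(\bar X-\theta)$. In equilibrium, $U=\sqrt\rho Z+\sqrt{1-\rho}\,Z'$ with $Z,Z'$ independent standard normals. The deviation changes the joint law of the datasets only by raising the variance of $Z$ to $1/(1-\delta)$. Its likelihood ratio is
$$\Lambda=\sqrt{1-\delta}\;e^{\delta Z^2/2}.$$
If $|Z|\le T$, then $\Lambda\le K$, and the clipping interval contains $\theta$, so clipping does not increase the error. If $|Z|>T$, the error after clipping is at most $2|Z|/\sqrt\rho$. With $\Lambda_K=\min\{\Lambda,K\}$, her risk is thus at most
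$$\mathbb E\big[\Lambda_K(\psi(H)-\theta)^2\big]+\frac4\rho\,\mathbb E\big[\Lambda Z^2;\,|Z|>T\big].\tag{10}$$
The second term is at most $C\rho^{-1}Te^{-(1-\delta)T^2/2}\le CKT\bar t/(\eta L^3)=o(t/L)$.

**Step 3: The first term of (10).** Let $D_\psi=\psi(H)-G$, with mean $b_\psi$. Then
$$(\psi(H)-\theta)^2=U^2+(D_\psi-b_\psi)^2+\Xi,\qquad\Xi=2UD_\psi+2b_\psi D_\psi-b_\psi^2 .$$
We integrate each part against $\Lambda_K-1$.

- The first part gives at most $\mathbb E[\Lambda U^2]-1=\rho\delta/(1-\delta)=o(t/L)$.
- The second gives at most $(K-1)\operatorname{Var}D_\psi$.
- For the third, $|\Lambda_K-1|\le\delta+\frac12\delta Z^2e^{\delta Z^2/2}$, so $\|\Lambda_K-1\|_4\le C\delta$. Also $\|\Xi\|_{4/3}\le C(d+d^2)$. By Hölder's inequality, this part gives at most $C(d+d^2)/L$.

The deviation therefore has maximum risk at most $\Gamma(\psi)+C(d+d^2)/L+o(t/L)$. By the Nash condition, its maximum risk is at least $1+\epsilon+\delta t\bar t$. ∎

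### B.3 Proof of Lemma 6

**Step 1: The bias is small.** The function $b$ is bounded, and (6) gives $2b'\le\epsilon-b^2$. If $b(\theta_0)<-\sqrt\epsilon$, then $b'\le(\epsilon-b(\theta_0)^2)/2<0$ on $[\theta_0,\infty)$, contradicting boundedness. Arguing to the left excludes $b(\theta_0)>\sqrt\epsilon$. Thus $|b|\le\sqrt\epsilon$. Integrating (6) over a bounded interval $I$ gives
$$\int_IV\le\epsilon|I|+4\sqrt\epsilon.\tag{11}$$
If $\epsilon=0$, then $H=G$ almost surely and $\psi=\mathrm{id}$ works. Assume from now on that $\epsilon>0$.

**Step 2: Constructing $\psi$.** Fix $\tau\in(0,1)$, to be chosen at the end, and put $\epsilon_1=(1+\tau)\epsilon$. Constants $C$ may now depend on $\tau$.

Let $v(x)=\mathbb E[D^2\mid G=x]$, so that $V=v*\phi_1$. Applying (11) to $I$ enlarged by $\epsilon^{-1/4}$ on each side gives
$$\mathbb P(|Z|\le\epsilon^{-1/4})\int_Iv\le\epsilon|I|+2\epsilon^{3/4}+4\sqrt\epsilon .$$
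For small $\epsilon$, it follows that $\int_Iv\le\epsilon_1|I|+4\sqrt{\epsilon_1}$ for all $I$. Hence
$$S(x)=\sup_{u\le x}\int_u^x(v-\epsilon_1)$$
takes values in $[0,4\sqrt{\epsilon_1}]$. For $x<x'$, its definition gives
$$\int_x^{x'}(v-\epsilon_1)\le S(x')-S(x)\le\int_x^{x'}v .$$
The smooth function $y=\sqrt{\epsilon_1}-\frac12S*\phi_\tau$ therefore satisfies
$$|y|\le\sqrt{\epsilon_1},\qquad|y'|+|y''|\le C\sqrt\epsilon,\qquad-v*\phi_\tau\le2y'\le\epsilon_1-v*\phi_\tau.\tag{12}$$
Put $\kappa=K-1$ and $k=(1+2\tau)\kappa$, and define $\psi(x)=x+ky(x)$.

**Step 3: Moment estimates.** Fix $\theta$. Let $\widetilde V=(v*\phi_{1+\tau})(\theta)$ and $\omega=\epsilon+\widetilde V$. From $\phi_1\le(1+\tau)\phi_{1+\tau}$ and $|z|\phi_1(z)\le C\phi_{1+\tau}(z)$, we get
$$V\le(1+\tau)\widetilde V,\qquad\mathbb E[|U|D^2]\le C\widetilde V.$$
From (12),
$$2\,\mathbb Ey'(G)\le\epsilon_1-\widetilde V,\qquad\mathbb E|y'(G)|\le C\omega .$$
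The first of these inequalities implies $\widetilde V\le C\sqrt\epsilon$, so $d(\psi)\le C\epsilon^{1/4}$. The second implies
$$\mathbb Ey'(G)^2\le C\sqrt\epsilon\,\omega,\qquad\mathbb Ey'(G)^4\le C\epsilon^{3/2}\omega\le C\sqrt\epsilon\,\omega^2 .$$

The Gaussian Poincaré inequality gives $\operatorname{Var}y(G)\le\mathbb Ey'(G)^2$. Together with $|y(H)-y(G)|\le C\sqrt\epsilon|D|$, this yields $\operatorname{Var}y(H)\le C\sqrt\epsilon\,\omega$. So $|\operatorname{Cov}(D,y(H))|\le C\epsilon^{1/4}\omega$, and
$$\mathbb E[Dy(H)]\le|b|\sqrt{\epsilon_1}+C\epsilon^{1/4}\omega,\qquad\operatorname{Var}(D+ky(H))\le(1+\tau)\widetilde V-b^2+C\epsilon^{1/4}\omega.\tag{13}$$

By Taylor's theorem and Hölder's inequality,
$$\mathbb E|U(y(H)-y(G))|\le\|U\|_4\|D\|_2\|y'(G)\|_4+C\sqrt\epsilon\,\mathbb E[|U|D^2]\le C\epsilon^{1/8}\omega .$$
Stein's identity $\mathbb E[Uy(G)]=\mathbb Ey'(G)$ now gives
$$2\,\mathbb E[Uy(H)]\le\epsilon_1-\widetilde V+C\epsilon^{1/8}\omega.\tag{14}$$

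**Step 4: Bounding $\Gamma$.** Expand $\psi(H)-\theta=(U+D)+ky(H)$ and use (12)–(14). The expression in the definition of $\Gamma$ is at most
$$1+\epsilon+k(\epsilon_1-\widetilde V)+2k|b|\sqrt{\epsilon_1}+k^2\epsilon_1+\kappa\big((1+\tau)\widetilde V-b^2\big)+C\epsilon^{1/8}(\epsilon+\widetilde V).$$
The coefficient of $\widetilde V$ is $-\tau\kappa+C\epsilon^{1/8}$, which is negative for small $\epsilon$. Also $2k|b|\sqrt{\epsilon_1}-\kappa b^2\le k^2\epsilon_1/\kappa$. Hence
$$\Gamma(\psi)\le1+\epsilon+(k+k^2+k^2/\kappa)(1+\tau)\epsilon+C\epsilon^{9/8}.$$
As $\tau\to0$, the factor $(k+k^2+k^2/\kappa)(1+\tau)$ tends to $2\kappa+\kappa^2=K^2-1$. Choosing first $\tau$ and then $\epsilon_0$ small enough completes the proof. ∎

## C Proof of Theorem 4(ii)

### C.1 Mechanism detail

Divide all data by $\sigma/\sqrt{an^\star}$, and call the rescaled mean $\theta$. Collecting $tn^\star$ points now gives precision $t/a$ and costs $ta/m$. The global minimum is $2a/m$ per agent.

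Let $w=1/L$, and let $\nu$ be the largest solution of $wa\nu\chi(\nu)=4\sqrt{e^\lambda/\nu}$. Lemma 7 gives $\chi(x)=e^{-(1/2+o(1))x}$ as $x\to\infty$. So $\nu$ exists for large $m$, and $\nu=(2+o(1))L$. Define
$$B=\sqrt{a\nu},\qquad J_\pm=\pm B+[-w/2,w/2],\qquad k=\sqrt{e^\lambda/\nu},\qquad Q(t)=wB^2\chi(\nu t).$$
Then $Q(1)=4k$.

For each agent, $M_{\rm MW}$ computes the mean $W$ of the first $n^\star$ points of every other submission, padding short submissions with zeros. It returns
$$A=W+2B\cdot\mathbf 1\{W\in J_-\}.$$

Suppose the others truthfully submit at least $n^\star$ points each, so that $W\sim\mathcal N(\theta,1)$. The agent's own submission does not affect $A$. Let $p(t)$ be her minimax risk from $(X,A)$ plus $ta/m$. We will show that
$$p(t)\ge2+e^\lambda/\nu-o(1/L)\quad\text{uniformly for }t\le1,\tag{15}$$
$$p(t_1)\le2+(1+\lambda)/\nu+o(1/L),\tag{16}$$
where $t_1$ is the least multiple of $1/n^\star$ that is at least $1+\lambda/\nu$.

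These two bounds imply the theorem. The function $p$ attains its minimum over the nonnegative multiples of $1/n^\star$, because the cost tends to infinity. Since $e^\lambda>1+\lambda$, a minimizer $t^\circ$ exceeds $1$ for large $m$. Let every agent collect $t^\circ n^\star$ points, submit them truthfully, and use a minimax estimator, which exists by Lemma 8. Then $W$ has the assumed law, so this is a Nash equilibrium. Its ratio is at most
$$\frac m{2a}\,p(t_1)\le1+\frac{1+\lambda+o(1)}{4L}.$$
This gives IR for large $m$, and (5) gives $t^\circ\to1$.

### C.2 Proof of (15)

Take the prior $\theta=\xi B+\vartheta$, where $\xi$ is a uniform sign and $\vartheta$ is independent with density $\frac k2e^{-k|x|}$. Write $W=\theta+Z$, and let $E$ be the event $|\vartheta+Z|\le w/2$. Using $1-x\le e^{-x}\le1$ for $x\ge0$, we get
$$\mathbb P(E)\ge\frac{kw}2(1-2k),\qquad\mathbb E[Z^2;E]\le\frac{kw}2 .$$

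Let $\hat\theta$ be any estimator. On $E$, the allocation $A=B+\vartheta+Z$ does not depend on $\xi$. Conditioning on $(\vartheta,Z)$ leaves the problem of estimating $\xi B$ from $X$, at signal-to-noise ratio $B^2t/a=\nu t$. Hence
$$\mathbb E[(\hat\theta-\theta)^2;E]\ge\mathbb P(E)B^2\chi(\nu t)\ge\frac k2(1-2k)Q(t).$$

On $E^c$ we use the van Trees inequality [14]. For normal observations of total precision $I$ and an absolutely continuous prior density with Fisher information $I_0$, it bounds every estimator's Bayes risk below by $1/(I+I_0)$. Here $I=1+t/a$ and $I_0=k^2$. Apply it, conditionally on $\xi$, to the estimator of $\vartheta$ that equals $\hat\theta-\xi B$ on $E^c$ and $W-\xi B$ on $E$. This gives
$$\mathbb E[(\hat\theta-\theta)^2;E^c]\ge1-\frac ta-k^2-\frac{kw}2 .$$

For $t\le1$, Lemma 7(iii) gives $Q(t)\ge4ke^{\nu(1-t)/2}\ge4k(1+\nu(1-t)/2)$. Adding the two bounds and the cost,
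$$p(t)\ge1+t-k^2+(1-2k)\big(2k^2+e^\lambda(1-t)\big)-o(1/L).$$
For large $m$, $(1-2k)e^\lambda\ge1$. Since $k^2=e^\lambda/\nu$ and $k^3=o(1/L)$, this proves (15).

### C.3 Proof of (16)

We have $t_1=1+\lambda/\nu+o(1/L)$. By Lemma 7(iii), $Q(t_1)\le4ke^{-\lambda/2}=4/\sqrt\nu$.

Put $q=(1+1/L)/\sqrt\nu$. Let $g$ be the continuous function that falls linearly from $q$ to $-q$ across each of $J_-$ and $J_+$, is linear between them, and is constant on the two remaining half-lines. Then $g(A)=g(W)$. Consider the estimator
$$\hat\theta=A+g(A)-\mathbf 1\{A\in J_+\}\,B\big(1-\tanh(\nu t_1\bar X/B)\big).$$
It equals $W+g(W)+\Delta$, where $\Delta=0$ if $W\notin J_-\cup J_+$, and
$$|\Delta|=B\big(1-\tanh(\pm\nu t_1\bar X/B)\big)\quad\text{if }W\in J_\pm .$$

By Stein's identity, uniformly in $\theta$,
$$\mathbb E(W+g(W)-\theta)^2=1+\mathbb E[2g'(W)+g(W)^2]\le1+\frac1\nu-\frac{4q}w\,\mathbb P(W\in J_-\cup J_+)+o(1/L).\tag{17}$$

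It remains to bound the terms involving $\Delta$. We treat $W\in J_+$, as the case $W\in J_-$ is symmetric. Put $\vartheta=\theta-B$. On this event $|W+g(W)-\theta|\le|\vartheta|+1$, so these terms contribute at most
$$\mathbb E\big[2(|\vartheta|+1)|\Delta|+\Delta^2;\ W\in J_+\big].\tag{18}$$

Suppose first that $|\vartheta|>\sqrt B$. We have $|\Delta|\le2B$ and $\mathbb P(W\in J_+)\le\phi_1(|\vartheta|-1)$. Since $B\ge\sqrt m$ for large $m$, (18) is $o(1/L)$ uniformly.

Now suppose $|\vartheta|\le\sqrt B$. Write
$$\nu t_1\bar X/B=\nu t_1+\sqrt{\nu t_1}\,Z'+\nu t_1\vartheta/B,$$
where $Z'$ is standard normal and independent of $W$. The function $\ln(1-\tanh x)$ is $2$-Lipschitz. By Lemma 7(i), (18) is therefore at most
$$\mathbb P(W\in J_+)\;e^{4\nu t_1/\sqrt B}\Big(1+\frac{2(\sqrt B+1)}B\Big)\frac{Q(t_1)}w\ \le\ \frac{4q}w\,\mathbb P(W\in J_+).$$
The last step holds because the two middle factors have product $1+O(Lm^{-1/4})\le1+1/L$ for large $m$.

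These contributions are cancelled by the negative term in (17). The maximum risk is thus at most $1+1/\nu+o(1/L)$, and adding the cost proves (16). ∎

## D Useful Results

**Lemma 7 (Estimating a sign).** *For $x\ge0$, the function $\chi$ in (1) has the following properties.*

*(i) If $\xi$ is a uniform sign independent of $Z$, then $\chi(x)=\mathbb E\operatorname{Var}(\xi\mid\sqrt x\,\xi+Z)$. Moreover, $\chi(x)=\mathbb E\big[(1-\tanh(x+\sqrt xZ))^j\big]$ for $j=1,2$.*

*(ii) $-\chi'(x)=e^{-x/2}\,\mathbb E\operatorname{sech}^3(\sqrt xZ)$, and $\chi$ is decreasing and convex.*

*(iii) $e^{x/2}\chi(x)$ is nonincreasing, so $-\chi'\ge\chi/2$.*

*(iv) $(1+x)^{-1/2}\le e^{x/2}\chi(x)\le1$ and $(1+3x)^{-1/2}\le-e^{x/2}\chi'(x)\le1$.*

*Proof.* By continuity we may take $x>0$. The variable $Y=x\xi+\sqrt xZ$ has density $e^{-x/2}\cosh(y)\phi_x(y)$, and $\mathbb E[\xi\mid Y]=\tanh Y$. The minimum mean squared error is therefore $\mathbb E\operatorname{sech}^2Y=\chi(x)$. It also equals both $\mathbb E(\xi-\tanh Y)^2$ and $1-\mathbb E[\xi\tanh Y]$. By symmetry we may condition on $\xi=1$, which gives (i).

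For (ii), use $\frac d{dx}\mathbb Ef(\sqrt xZ)=\frac12\mathbb Ef''(\sqrt xZ)$ and $\operatorname{sech}''=\operatorname{sech}-2\operatorname{sech}^3$. Convexity and (iii) follow because $\operatorname{sech}(\sqrt xz)$ is nonincreasing in $x$. Part (iv) follows from $e^{-z^2/2}\le\operatorname{sech}z\le1$. ∎

The last lemma is standard, and we include its proof for completeness.

**Lemma 8 (Existence of a minimax estimator).** *If the laws $(P_\theta)_{\theta\in\mathbb R}$ are mutually absolutely continuous and the minimax squared-error risk is finite, then some estimator attains it.*

*Proof.* A minimizing sequence is bounded in $L^2(P_0)$. By weak compactness and Mazur's lemma, convex combinations of its tails converge in $L^2(P_0)$. A subsequence converges almost surely under $P_0$, and hence under every $P_\theta$. By convexity of the loss and Fatou's lemma, the limit is minimax. ∎

In Appendix C, the laws of $(X,A)$ are images of equivalent Gaussian laws under a fixed map, and the estimator $A$ has bounded risk. So Lemma 8 applies there.
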